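\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\fra}{\mathrm{FRAC}}

\title{Online Matching with Stochastic Rewards:\\ A Short Proof of the $0.572$ Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang and Zhang (STOC 2020) give a $0.572$-competitive algorithm for vertex-weighted online matching with stochastic rewards, against the linear programming benchmark, when the success probabilities are vanishing and unequal. Their proof relies on a configuration linear program, a chain of approximate reductions, and a function found by computer. This paper gives a short proof that needs none of the three. One exact simulation rounds any fractional algorithm, and a hyperbolic cosine replaces the computed function. The only numerical input is $e^2 > 7.36$. The guarantee also becomes non-asymptotic: if all success probabilities are at most $p$, the ratio exceeds $0.572\,e^{-p}$, whatever the size of the graph and the weights.
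\end{abstract}

\section{Introduction}

A search engine that sells advertisements must assign each query to an advertiser before it sees the next one. The basic abstraction of this task is the online bipartite matching problem of Karp, Vazirani, and Vazirani~\cite{KVV}. Advertisers are offline vertices, queries are online vertices, and the optimal competitive ratio is $1-\frac1e$.

\paragraph{Online Matching with Stochastic Rewards.}
Advertisers usually pay only for clicks. Mehta and Panigrahi~\cite{MP} therefore let each match succeed with a probability that depends on the edge, and compare online algorithms with a linear program (LP). They obtain the ratio $0.567$ for equal and vanishing probabilities. For unequal and vanishing probabilities, Mehta, Waggoner, and Zadimoghaddam~\cite{MWZ} obtain $0.534$.

\paragraph{Randomized Online Primal Dual.}
Huang and Zhang~\cite{HZ} raise the latter ratio to $0.572$, even with vertex weights, using the framework of Devanur, Jain, and Kleinberg~\cite{DJK}. They analyze a fractional algorithm by studying how its run reacts to a change in one offline vertex. Much of their proof lies on either side of this idea. Three approximate reductions connect the fractional problem to the original one, and the resulting differential inequality is solved numerically. To our knowledge, theirs is the only proof of the theorem so far.

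\subsection{Our Contributions}

We give a self-contained proof of the main theorem of~\cite{HZ} in the following stronger form. Here $\alg$ is the algorithm's expected reward and $\opt$ is the LP benchmark.

\begin{theorem}
\label{thm:main}
There are a constant $\Gamma > 0.572$ and a randomized online algorithm for vertex-weighted online matching with stochastic rewards such that, on every instance whose success probabilities are at most $p$,
\[
    \alg \ge e^{-p} \cdot \Gamma \cdot \opt ~.
\]
In particular, the algorithm is $0.572$-competitive for vanishing and unequal probabilities.
\end{theorem}

Table~\ref{tab:summary} compares the two proofs. Ours has three ingredients.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{6.2cm}|p{4.1cm}|}
\hline
 & Huang and Zhang~\cite{HZ} & \textbf{This Paper} \\
\hline
Rounding & Hybrid argument, maximal Bernstein inequality, and enlarged budgets & One exact simulation \\
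\hline
Linear program & Configuration LP, shown to be close to the benchmark & The benchmark itself \\
\hline
Discount function & Iterative numerical optimization & Closed form \\
\hline
Loss for $p>0$ & Additive, growing with the number of offline vertices and their weights & Factor $e^{-p}$ \\
\hline
\end{tabular}
\caption{The two proofs. References to~\cite{HZ} are to the arXiv version.}
\label{tab:summary}
\end{table}

\paragraph{Exact Simulation.}
The rounding in~\cite{HZ} keeps the integral loads close to the fractional ones by concentration. We do not track integral loads at all. Instead, we arrange that the real outcome of an arrival is distributed as the \emph{last} offline vertex that the fractional algorithm exhausts during that arrival. The fractional run can then be simulated with exactly the right distribution. Reward is lost only when one arrival exhausts several vertices.

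\paragraph{Invariants by Set Containment.}
We view each online vertex as solving a fractional knapsack problem over the unused pieces of the offline vertices' budgets. The invariants and the structural lemma of~\cite{HZ} then follow from one observation: a larger set of unused pieces stays larger.

\paragraph{An Explicit Function.}
We discount an offline vertex of load $z$ by $e^{-L}\cosh(L-z)$ until $z=L$, and by a constant afterwards. The case $L=1$ is the explicit function of~\cite{HZ}, which gives only $0.567$. Taking $L$ slightly smaller, and using the structural lemma only for budgets above a sliding cutoff, gives $0.572$ by a short calculation.

\medskip

The fractional algorithm, its dual assignment, and the content of the invariants and the structural lemma are due to Huang and Zhang. What is new is the rounding, the knapsack proof of the invariants, and the closed-form solution. Our constant is $\Gamma = 0.5720\ldots$, while their numerical search reaches $0.5727\ldots$; both give the stated ratio $0.572$. We do not revisit their separate bound of $0.576$ for equal probabilities.

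\subsection{Related Works}

See~\cite{HTW} for a survey of online matching. The fractional algorithm descends from those of Kalyanasundaram and Pruhs~\cite{KP} and Mehta et al.~\cite{MSVV}. Comparing the available sets in two runs is a classical step in the analysis of Ranking~\cite{KVV,BM,DJK}. Our use of one inequality per offline vertex, weighted by the benchmark's solution, follows the LP-free analyses of Goyal and Udwani~\cite{GU} and Goyal, Iyengar, and Udwani~\cite{GIU}. Buchbinder, Naor, and Wajc~\cite{BNW} study lossless online rounding for deterministic rewards.

Several later results concern weaker benchmarks, which must themselves face random outcomes. They include the ratios $0.596$~\cite{GU} and $0.611$~\cite{HJSSWZ} for vanishing probabilities, and Udwani's recent ratios $0.591$ (unweighted) and $0.531$ (weighted) for arbitrary probabilities~\cite{U26}. These do not imply Theorem~\ref{thm:main}. Indeed, no algorithm beats $0.597$ against the LP benchmark~\cite{ZSZJD}. Huang et al.~\cite{HJSSWZ} also prove that Ranking is $0.572$-competitive against the LP, but only for equal probabilities. For unequal probabilities, they reuse the reduction and the structural lemmas of~\cite{HZ}.

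\section{Preliminaries}

\subsection{Model}

An instance consists of offline vertices $u \in U$ with weights $w_u > 0$, a sequence of online vertices $v \in V$, and probabilities $0 \le p_{uv} \le p$. We call $u$ and $v$ \emph{neighbors} if $p_{uv} > 0$. When $v$ arrives, the algorithm learns the $p_{uv}$'s, and may match $v$ to one neighbor $u$ that has not yet succeeded. The match succeeds independently with probability $p_{uv}$, and the algorithm sees the outcome. A success earns $w_u$.

\paragraph{Benchmark.}
As in~\cite{MP,HZ}, $\opt$ is the maximum of $\sum_{u,v} w_u p_{uv} y_{uv}$ over all $y \ge 0$ such that
\[
    \textstyle
    \sum_v p_{uv} y_{uv} \le 1 \quad \forall u \in U ~, \qquad\qquad \sum_u y_{uv} \le 1 \quad \forall v \in V ~.
\]
Fix an optimal $y$ and let $q_u = \sum_v p_{uv} y_{uv} \le 1$, so that $\opt = \sum_u w_u q_u$.

\paragraph{Stochastic Budgets.}
The following fractional problem~\cite{HZ} builds on a viewpoint of~\cite{MP}. Each offline vertex $u$ has a hidden \emph{budget} $\theta_u$. The budgets are independent exponential variables with mean $1$. Each online vertex $v$ gets a \emph{turn} lasting one unit of time, which the algorithm shares continuously among the neighbors of $v$. Spending time $x_{uv}$ on $u$ raises the \emph{load} $\ell_u$ by $p_{uv} x_{uv}$. When $\ell_u$ reaches $\theta_u$, the algorithm learns that $u$ is \emph{exhausted}, and $u$ takes no more load. The value of a fractional algorithm is its expected weighted final load,
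\[
    \textstyle
    \fra = \sum_u w_u \E[\ell_u] = \sum_{u,v} w_u p_{uv} \E[x_{uv}] ~.
\]
We consider deterministic fractional algorithms, and ignore the null event that two vertices become exhausted at the same moment.

We use two properties of the exponential distribution. First, the history of a run reveals only $\theta_u > \ell_u$ about an unexhausted vertex $u$. So, given the history at the start of a turn or at a moment of exhaustion, the residual budgets $\theta_u - \ell_u$ of the unexhausted vertices are again independent exponentials with mean $1$. We refer to this as \emph{memorylessness}. Second, if $\xi$ is exponential with mean $1$ and $d \ge 0$, then
\begin{equation}
    \label{eqn:exp}
    \Pr[\xi \le d] = 1 - e^{-d} = \E[\min\{\xi, d\}] ~.
\end{equation}

\subsection{Randomized Online Primal Dual}

\begin{lemma}
\label{lem:primal-dual}
Suppose every run of a fractional algorithm defines numbers $\alpha_u \ge 0$ and $\beta_v \ge 0$ with:
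\begin{enumerate}
    \item \emph{Equal objectives:} $\sum_u \alpha_u + \sum_v \beta_v = \sum_u w_u \ell_u$;
    \item \emph{Approximate feasibility:} $\E\big[\alpha_u + \sum_v y_{uv} \beta_v\big] \ge \Gamma w_u q_u$ for every $u \in U$.
\end{enumerate}
Then $\fra \ge \Gamma \cdot \opt$.
\end{lemma}

\begin{proof}
Sum the second condition over $u$, and use $\sum_u y_{uv} \le 1$ and the first condition.
\end{proof}

\section{Unequal Probabilities}

Section~\ref{sec:reduction} reduces the original problem to the fractional one, and Section~\ref{sec:fractional} solves the latter.

\subsection{Reduction}
\label{sec:reduction}

\begin{lemma}
\label{lem:rounding}
For any deterministic fractional algorithm, there is a randomized algorithm for online matching with stochastic rewards such that $\alg \ge e^{-p} \cdot \fra$.
\end{lemma}

\begin{proof}
Consider the turn of $v$ in the fractional problem, given the history $H$ before it. Let $Y$ be the last vertex exhausted during the turn, with $Y = \bot$ if there is none, and let $\pi_u = \Pr[Y = u \mid H]$. We claim that
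\begin{equation}
    \label{eqn:sandwich}
    e^{-p} \, p_{uv} \, \E[x_{uv} \mid H] ~\le~ \pi_u ~\le~ p_{uv} \, \E[x_{uv} \mid H] ~.
\end{equation}
All terms vanish if $u$ is already exhausted. Otherwise, fix the other budgets, and let $d$ be the load that this turn would add to $u$ if its residual budget $\xi$ were infinite. The turn actually adds $\min\{\xi, d\}$, and it exhausts $u$ if and only if $\xi \le d$. By memorylessness and Eqn.~\eqref{eqn:exp}, the turn exhausts $u$ with probability $p_{uv} \E[x_{uv} \mid H]$. This gives the upper bound.

Now condition on the history up to a moment in the turn when $u$ becomes exhausted. If nothing else gets exhausted, the rest of the turn adds fixed loads $d_{u'}$ to the unexhausted vertices $u'$, and $\sum_{u'} d_{u'} \le p$. By memorylessness, $u$ is thus the last one with probability $\prod_{u'} e^{-d_{u'}} \ge e^{-p}$. This gives the lower bound.

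The randomized algorithm keeps a simulated history $H$ of the fractional algorithm. It handles the arrival of $v$ as follows.
\begin{enumerate}
    \item Match $v$ to each neighbor $u$ with probability $\pi_u / p_{uv}$. With the remaining probability, leave $v$ unmatched.
    \item Let $Y'$ be the matched vertex if there is a successful match, and let $Y' = \bot$ otherwise. Extend $H$ by a turn of $v$ sampled conditionally on $H$ and on $Y = Y'$.
\end{enumerate}

The probabilities in step~1 sum to at most $\sum_u \E[x_{uv} \mid H] \le 1$ by Eqn.~\eqref{eqn:sandwich}. Step~2 ensures that a vertex that has succeeded is exhausted in $H$. It then has $\pi_u = 0$ and is never matched again. So the algorithm is valid.

Given the past, $Y' = u$ with probability $(\pi_u / p_{uv}) \cdot p_{uv} = \pi_u$. Hence $Y'$ is distributed as $Y$, and the turn sampled in step~2 has the correct distribution given $H$. By induction, $H$ is distributed exactly as in the fractional problem. The expected reward from $v$ is $\sum_u w_u \E[\pi_u] \ge e^{-p} \sum_u w_u p_{uv} \E[x_{uv}]$, by Eqn.~\eqref{eqn:sandwich}. Summing over $v$ proves the lemma.
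\end{proof}

\paragraph{Implementation.}
The $\pi_u$'s need not be computed. Simulate the turn privately up to a uniformly random time $t \in [0,1]$, pick $u$ with probability $dx_{uv}/dt$, and declare it exhausted. Simulate the rest of the turn, and match $v$ to $u$ if nothing else gets exhausted. If the match succeeds, keep this turn. In all other cases, use the unique turn without exhaustion. A true run exhausts $u$ at rate $p_{uv} \, dx_{uv}/dt$, so this samples the same distribution as steps~1 and~2.

\subsection{Online (Fractional) Matching with Stochastic Budgets}
\label{sec:fractional}

\subsubsection{Algorithm}

Let $L$ be the positive root of $e^{2L} = 2L + 5$. Define
\[
    c = e^{-L} ~, \qquad
    \Gamma = \frac{1 + c^2}{2} ~, \qquad
    g(z) = \begin{cases} c \cosh(L - z) & 0 \le z \le L ~, \\ c & z > L ~, \end{cases} \qquad
    G(z) = \int_0^z g(s) \, ds ~.
\]
The function $g$ is continuous, positive, and non-increasing, with $g(0) = \Gamma < 1$.

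Call a pair $(u, z)$ with $z \ge 0$ a \emph{slot}. It stands for the infinitesimal piece $dz$ of $u$'s load at height $z$. Initially, the \emph{free} slots are those with $z < \theta_u$. The slot has \emph{value} $w_u g(z) \, dz$, and it \emph{costs} a neighbor $v$ time $dz / p_{uv}$. Its \emph{score} for $v$ is the ratio of the two, $p_{uv} w_u g(z)$. Values and costs of sets of slots are defined by integration.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Fractional algorithm.}
On the arrival of $v$, order the slots of its neighbors by decreasing score. Break ties by a fixed order on $U$, and then by increasing $z$. Take the free slots in this order until the unit of time is spent or none is left. That is, $v$ takes a free slot of a neighbor if and only if the slots that precede it and were free when $v$ arrived cost less than $1$ in total. Taken slots are no longer free.
}}
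\end{center}

This is water-filling: $v$ always raises the loads of the unexhausted neighbors with the highest score $p_{uv} w_u g(\ell_u)$. The slots of $u$ are taken in increasing order of $z$, so the taken ones form an interval from $0$ to $\ell_u$. In particular, the algorithm needs no information about $\theta_u$ until $u$ is exhausted.

\subsubsection{Dual Assignments}

Let $\beta_v$ be the value of the slots taken by $v$. Let $\alpha_u = w_u \big( \ell_u - G(\ell_u) \big)$, where $\ell_u$ is the final load. The taken slots have total value $\sum_u w_u G(\ell_u)$, so the first condition of Lemma~\ref{lem:primal-dual} holds.

\subsubsection{Invariants}

\begin{lemma}
\label{lem:invariants}
Consider two runs with budgets $\bm{\theta} \le \bm{\theta}'$ coordinatewise, possibly infinite. After any number of turns, every slot that is free in the first run is free in the second. Further, $\beta_v(\bm{\theta}) \le \beta_v(\bm{\theta}')$ for every $v$.
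\end{lemma}

\begin{proof}
The containment holds initially. A free slot of a neighbor of $v$ survives the turn of $v$ if and only if the free slots preceding it cost at least $1$. The order and the costs do not depend on the budgets, so this condition remains true when there are more free slots. Slots of non-neighbors always survive. The containment follows by induction.

The turn of $v$ is the greedy algorithm for fractional knapsack. So $\beta_v$ is the largest value of a set of its neighbors' free slots with cost at most $1$. This can only grow with the set of free slots.
\end{proof}

\subsubsection{Structural Lemma}

For the rest of the analysis, fix $u$ and the budgets $\bm{\theta}_{-u}$ of the other offline vertices. In the run with $\theta_u = \infty$, let $\ell$ be the final load of $u$, and let $\beta_v^\infty$ be the value taken by $v$. The actual run agrees with that run until $u$ is exhausted. So the actual final load of $u$ is $m = \min\{\theta_u, \ell\}$.

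\begin{lemma}
\label{lem:structural}
For every $\theta_u$, we have $\sum_v y_{uv} \beta_v \ge w_u \big( q_u \, g(\ell) - G(\ell) + G(m) \big)$.
\end{lemma}

\begin{proof}
When $\theta_u = \infty$, a slot $(u, z)$ with $z > \ell$ stays free throughout. So every neighbor $v$ of $u$ spends its whole turn on slots of score at least $p_{uv} w_u g(z)$. Letting $z \downarrow \ell$ gives $\beta_v^\infty \ge p_{uv} w_u g(\ell)$, and hence
\begin{equation}
    \label{eqn:infinite}
    \textstyle
    \sum_v y_{uv} \beta_v^\infty \ge w_u q_u \, g(\ell) ~.
\end{equation}

Next, consider a slot that is taken when $\theta_u = \infty$. By Lemma~\ref{lem:invariants}, it is not free at the end of the actual run. So either the actual run takes it too, or it was never free there. In the latter case it is a slot $(u, z)$ with $\theta_u \le z \le \ell$. Comparing the total values of the taken slots gives
\[
    \textstyle
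    \sum_v \big( \beta_v^\infty - \beta_v \big) \le w_u \big( G(\ell) - G(m) \big) ~.
\]
Each term on the left is nonnegative by Lemma~\ref{lem:invariants}. The inequality therefore survives multiplying the term of each $v$ by $y_{uv} \in [0,1]$. Subtracting the result from Eqn.~\eqref{eqn:infinite} proves the lemma.
\end{proof}

\subsubsection{Randomized Online Primal Dual Analysis}

\begin{lemma}
\label{lem:feasibility}
We have $\E_{\theta_u} \big[ \alpha_u + \sum_v y_{uv} \beta_v \big] \ge \Gamma w_u q_u$.
\end{lemma}

\begin{proof}
Let $a = \max\{\ell - L, 0\}$. We apply Lemma~\ref{lem:structural} when $\theta_u \ge a$. When $\theta_u < a$, we use only $\beta_v \ge 0$ and $m = \theta_u$. Since $\alpha_u = w_u (m - G(m))$, this gives
\[
    \frac{1}{w_u} \Big( \alpha_u + \sum_v y_{uv} \beta_v \Big) \ge
    \begin{cases}
        m + q_u \, g(\ell) - G(\ell) & \theta_u \ge a ~, \\
        m - G(\theta_u) & \theta_u < a ~.
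    \end{cases}
\]
By Eqn.~\eqref{eqn:exp}, the right-hand side has expectation $\Phi - (1 - q_u) e^{-a} g(\ell)$, where
\[
    \Phi = 1 - e^{-\ell} + e^{-a} \big( g(\ell) - G(\ell) \big) - \int_0^a e^{-z} G(z) \, dz ~.
\]
As $q_u \le 1$ and $e^{-a} g(\ell) \le g(0) = \Gamma$, it suffices to show that $\Phi \ge \Gamma$. Note that $G(L) = c \sinh L = (1 - c^2)/2 = 1 - \Gamma$.

\medskip
\noindent\textbf{Case 1: $\ell \le L$.}
Here $a = 0$ and $G(\ell) = G(L) - c \sinh(L - \ell)$. So
\[
    g(\ell) - G(\ell) = c \, e^{L - \ell} - G(L) = e^{-\ell} - (1 - \Gamma) ~,
\]
and $\Phi = \Gamma$.

\medskip
\noindent\textbf{Case 2: $\ell > L$.}
Here $\ell = a + L$ and $e^{-a} g(\ell) = e^{-\ell}$. So $\Phi = 1 - K(a)$, where
\[
    K(a) = e^{-a} G(a + L) + \int_0^a e^{-z} G(z) \, dz ~, \qquad
    K'(a) = e^{-a} \Big( c - \int_a^{a+L} g(z) \, dz \Big) ~.
\]
The expression in parentheses is non-decreasing in $a$, because $g$ is non-increasing. Thus $K'$ can change sign only from negative to positive, and $K(a) \le \max\{K(0), K(\infty)\}$. At one end, $K(0) = G(L) = 1 - \Gamma$. At the other, we integrate by parts and use $g(z) = (e^{-z} + c^2 e^z)/2$ on $[0, L]$:
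\[
    K(\infty) = \int_0^\infty e^{-z} g(z) \, dz
    = \frac{1 - c^2}{4} + \frac{c^2 L}{2} + c^2
    = 1 - \Gamma + \frac{c^2 (2L + 5) - 1}{4} ~.
\]
The last fraction is zero by the choice of $L$. Hence $K(a) \le 1 - \Gamma$, that is, $\Phi \ge \Gamma$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Averaging Lemma~\ref{lem:feasibility} over $\bm{\theta}_{-u}$ gives the second condition of Lemma~\ref{lem:primal-dual}, so $\fra \ge \Gamma \cdot \opt$. Lemma~\ref{lem:rounding} then gives $\alg \ge e^{-p} \cdot \Gamma \cdot \opt$.

It remains to bound $\Gamma$. The function $e^s - s - 5$ is increasing for $s \ge 0$ and negative at $0$. It is positive at $s = \frac{35}{18}$, since $e^2 > 7.36$ gives $e^{35/18} \ge \frac{17}{18} e^2 > \frac{125}{18} = \frac{35}{18} + 5$. Therefore $2L + 5 < \frac{125}{18}$, and
\[
    \Gamma = \frac12 \Big( 1 + \frac{1}{2L + 5} \Big) > \frac12 \Big( 1 + \frac{18}{125} \Big) = 0.572 ~.
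\]
In particular, the algorithm is $0.572$-competitive whenever $p \le \ln(\Gamma / 0.572)$. \qed

\end{document}
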